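\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{charter,eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\eop{\hspace*{\fill}$\blacksquare$}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mW}{\mathcal{W}}

\title[Decomposition laws and twisted quadrangles]{Decomposition laws for generalized quadrangles of order $(s,s^2)$, and twisted quadrangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

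\begin{document}

\begin{abstract}
Let $\mS$ be a finite thick generalized quadrangle of order $(s,s^2)$ with a subquadrangle $\mS'$ of order $s$. We prove that $\mS$ is determined by the geometry of ovoids and rosettes which it subtends in $\mS'$, and that every automorphism of this geometry is induced by an automorphism of $\mS$. So the higher decomposition law, obtained by J.~A.~Thas and K.~Thas for the Kantor-Knuth quadrangles, holds for all quadrangles with these parameters. We then use the Maslov index to construct an infinite quadrangle, containing a parabolic quadrangle as a geometrical hyperplane, for which the law fails.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\footnotesize
\tableofcontents
}

\section{Introduction}

\subsection{Decomposition laws}

Let $\mS$ be a thick generalized quadrangle, and let $\mS'$ be a subquadrangle which is a geometrical hyperplane. The points and lines outside $\mS'$ form an affine quadrangle $\mA$. Each point of $\mA$ subtends an ovoid of $\mS'$, and each line of $\mA$ subtends a rosette of ovoids. These ovoids and rosettes form a geometry $\mE$, which comes with a projection $\pi: \mA \to \mE$. (Definitions are in section \ref{basic}.)

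For the pair $\mW(2^n) \subset \mQ(5,2^n)$, Cardinali and Sastry \cite{CS} asked whether every $2$-cover $\gamma: \mA \to \mE$ can be written as
\begin{equation}
\gamma = \pi \circ \widetilde{\alpha}
\end{equation}
with $\widetilde{\alpha}$ an automorphism. J.~A.~Thas and K.~Thas \cite{part1} call this {\em higher decomposition}. They reduced it, for finite and infinite quadrangles alike, to the problem of lifting automorphisms of $\mE$ to $\mS$, and they established it for $\mQ(4,q) \subset \mQ(5,q)$. In a sequel they treated one nonclassical family.

\begin{theorem}[J.~A.~Thas and K.~Thas {\cite[\S 6]{part2}}]
\label{old}
Let $\mS$ be a nonclassical Kantor-Knuth quadrangle of order $(s,s^2)$, and $\mS'$ a subquadrangle of order $s$ whose subtended ovoids are all doubly subtended. Then the automorphism of $\mS'$ induced by a $2$-cover $\mA \to \mE$ has exactly two extensions to $\mS$, and higher decomposition holds.
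\end{theorem}

Their proof needs a line of translation points. Together with double subtension, this forces $\mS$ to be classical or Kantor-Knuth \cite[Theorem 6.2]{part2}. Our first result drops both hypotheses. It also compares two quadrangles which are not assumed to be isomorphic.

\begin{theorem}
\label{main}
For $i = 1,2$, let $\mS_i$ be a generalized quadrangle of order $(s,s^2)$, $1 < s < \infty$, with a subquadrangle $\mS_i'$ of order $s$ and corresponding geometry $\mE_i$. Then every isomorphism $\mE_1 \to \mE_2$ is induced by an isomorphism $\mS_1 \to \mS_2$ which maps $\mS_1'$ onto $\mS_2'$. There are exactly two such isomorphisms if all subtended ovoids of $\mS_1'$ are doubly subtended, and there is exactly one otherwise.
\end{theorem}

\begin{corollary}
\label{HD}
Higher decomposition holds for every finite thick generalized quadrangle of order $(s,s^2)$ and every subquadrangle of order $s$. A $2$-cover $\gamma: \mA \to \mE$ equals $\pi \circ \widetilde{\alpha}$ for exactly two automorphisms $\widetilde{\alpha}$ of $\mS$ which stabilize $\mS'$.
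\end{corollary}

In the doubly subtended case the ovoids alone suffice.

\begin{corollary}
\label{ovoids}
Let $\mS_1$ and $\mS_2$ be finite thick generalized quadrangles of order $(s,s^2)$ with a common subquadrangle $\mS'$ of order $s$. Suppose that every ovoid of $\mS'$ subtended in $\mS_1$ is doubly subtended, and that every ovoid subtended in $\mS_2$ is also subtended in $\mS_1$. Then there is an isomorphism $\mS_1 \to \mS_2$ which fixes $\mS'$ pointwise.
\end{corollary}

For $\mS_1 = \mQ(5,q)$ this is the known characterization of $\mQ(5,q)$ by a subquadrangle $\mQ(4,q)$ whose subtended ovoids are elliptic quadrics. It is due to Thas and Payne \cite{TP} for $q$ even; see Brown \cite{Brown2} and Brouns, Thas and Van Maldeghem \cite{BTVM} for all $q$. Corollary \ref{ovoids} applies equally to the Kantor-Knuth quadrangles.

The closest work in method is that of Brown. In the doubly subtended case he showed that $\mE$ determines $\mS'$ \cite[Theorem 3.3]{Brown}. In \cite{Brown2} he related the determination of $\mS$ to the first cohomology of a simplicial complex, and applied this to $\mQ(4,q)$ with its elliptic quadrics. We also encode the difference between two quadrangles by a system of signs, but we dispose of the signs by an eigenvalue argument which needs no coordinates. One step of it adapts Garland's localization method \cite{Garland}, in the form known as ``trickling down'' (see Oppenheim \cite{Opp}).

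\subsection{Twisted quadrangles}

It is natural to ask whether higher decomposition holds in the full generality of \cite{part1}. It does not, even if $\pi$ is a $2$-cover and $\mE$ is classical.

\begin{theorem}
\label{counter}
Let $F$ be a rational function field in four variables over a field of characteristic not $2$ in which $-1$ is a square. There is a thick generalized quadrangle which contains $\mQ(4,F)$ as a geometrical hyperplane, such that:
\begin{itemize}
\item[{\rm (i)}] $\pi$ is a $2$-cover, and the subtended ovoids and rosettes are those subtended in $\mQ(4,F)$ by an orthogonal quadrangle in $\mathbf{PG}(5,F)$;
\item[{\rm (ii)}] some $2$-cover $\gamma: \mA \to \mE$ is not of the form $\pi \circ \widetilde{\alpha}$ with $\widetilde{\alpha}$ an automorphism of $\mA$.
\end{itemize}
\end{theorem}

So finiteness cannot be omitted from our results. We do not settle higher decomposition for finite quadrangles of order $(s,t)$ with $t < s^2$. Among the known finite quadrangles, the only such pairs with $\mS'$ thick are $\mH(3,q^2) \subset \mH(4,q^2)$, and for these the law holds \cite[\S 3.5]{part2}.

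\subsection{Organization}

Section \ref{basic} fixes terminology. Section \ref{ovoidsec} derives some matrix identities from the intersection sizes of subtended ovoids. In section \ref{compare} we show that two quadrangles with the same rosettes are isomorphic. Theorem \ref{main} and its corollaries follow in section \ref{laws}. Section \ref{twist}, which does not depend on sections \ref{ovoidsec}--\ref{laws}, proves Theorem \ref{counter}.

\section{Basic geometric notions}
\label{basic}

\subsection{Quadrangles}

In a {\em generalized quadrangle} (GQ), two points are on at most one line, and a point not on a line $L$ is collinear with exactly one point of $L$. The GQ is {\em thick} if each element is incident with at least three others. It has {\em order} $(s,t)$ if there are $s+1$ points on each line and $t+1$ lines on each point; order $s$ means order $(s,s)$. The lines are the maximal sets of pairwise collinear points.

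We write $x \sim y$ if $x$ and $y$ are {\em distinct} collinear points. For noncollinear $x,y$, the set $\{x,y\}^\perp$ consists of the $t+1$ points collinear with both. A {\em triad} is a set of three pairwise noncollinear points, and a {\em center} of a triad is a point collinear with all three.

\begin{theorem}[Bose and Shrikhande, see {\cite[1.2.4]{PT}}]
\label{triad}
In a finite thick GQ of order $(s,s^2)$, every triad has exactly $s+1$ centers.
\end{theorem}

\subsection{$\mA$ and $\mE$}

Let $\mS'$ be a proper subquadrangle of a thick GQ $\mS$. Assume that it is a {\em geometrical hyperplane}: each line of $\mS$ either is a line of $\mS'$ and has all its points in $\mS'$, or has exactly one point in $\mS'$. This is automatic for finite orders $(s,s^2)$ and $s$ \cite[2.2.1]{PT}. The elements outside $\mS'$ are called {\em affine}, and they form the geometry $\mA$. The point of $\mS'$ on an affine line is its {\em base point}.

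For an affine point $x$, the points of $\mS'$ collinear with $x$ form an {\em ovoid} $\mO_x$ of $\mS'$, that is, a set which meets each line of $\mS'$ exactly once. It is {\em subtended} by $x$. An ovoid is {\em doubly subtended} if exactly two points subtend it.

For an affine line $L$ with base point $u$, the {\em rosette} $R_L$ is the set of ovoids subtended by the affine points of $L$. By the quadrangle axiom these ovoids meet pairwise in $u$ only, and after removing $u$ they partition the set of points of $\mS'$ which are not equal to or collinear with $u$. We call $u$ the base point of $R_L$.

The geometry $\mE$ has the subtended ovoids as points and the rosettes as lines. The projection $\pi$ sends $x$ to $\mO_x$ and $L$ to $R_L$.

\subsection{Covers}

An incidence preserving map $\gamma: \mA \to \mE$ is a {\em cover} if, for each point or line $X$, it maps the elements incident with $X$ bijectively to those incident with $\gamma(X)$. It is a {\em $2$-cover} if moreover all fibers have size $2$. {\em Higher decomposition} means that every cover has the form $\pi \circ \widetilde{\alpha}$, where $\widetilde{\alpha}$ is an automorphism of $\mS$ stabilizing $\mS'$. An isomorphism $\alpha: \mE_1 \to \mE_2$ is {\em induced} by $\widetilde{\alpha}: \mS_1 \to \mS_2$ if $\alpha \circ \pi_1 = \pi_2 \circ \widetilde{\alpha}$.

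\section{Basic properties of subtended ovoids}
\label{ovoidsec}

In sections \ref{ovoidsec}--\ref{laws}, $\mS$ has order $(s,s^2)$ and $\mS'$ has order $s$, with $1 < s < \infty$. We put
\[
t = s^2, \qquad k = (s-1)(t+1).
\]
The set $\mP$ of affine points has size $t(t-1)$, and each affine point is collinear with $k$ others. An ovoid of $\mS'$ has $t+1$ points, and every other point of $\mS'$ is collinear with $s+1$ of them.

\subsection{Twins}

Distinct affine points which subtend the same ovoid are {\em twins}. An affine point without a twin is {\em single}. Affine points $x,y$ are {\em tangent} if $\vert \mO_x \cap \mO_y \vert = 1$. Collinear affine points are tangent. The following lemma is well known; compare \cite[\S 2]{Brown}.

\begin{lemma}
\label{twins}
A point $x$ has at most one twin $x'$. If it has one, then $\{x,x'\}^\perp = \mO_x$, and each affine point $y \neq x,x'$ either is collinear with exactly one of $x,x'$ and tangent to both, or satisfies $\vert \mO_x \cap \mO_y \vert = s+1$. If $x \sim y$ and both have twins, then $x' \sim y'$.
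\end{lemma}

{\em Proof}.\quad
Twins $x,x'$ are not collinear, and $\mO_x \subseteq \{x,x'\}^\perp$. Both sets have size $t+1$, so they are equal. If $y$ is collinear with neither $x$ nor $x'$, then $\mO_x \cap \mO_y$ is the set of centers of the triad $\{x,x',y\}$, so it has size $s+1$. In particular $y$ is not a second twin. Finally, if $x \sim y$, then $y'$ is tangent to $x$ and not collinear with $x$, so $y' \sim x'$. \eop

\subsection{The matrices $A$, $G$ and $C$}

Matrices are real and indexed by $\mP$. We write $I$ for the identity matrix, $J$ for the all-one matrix, $\one$ for the all-one vector, $e_x$ for the standard basis vectors, and $\odot$ for the entrywise product.

Let $A$ be the adjacency matrix of $\sim$ on $\mP$. Define symmetric matrices $G = (g_{xy})$ and $C$ by
\begin{equation}
\label{defGC}
\vert \mO_x \cap \mO_y \vert = s + 1 + sg_{xy}, \qquad G \odot G + G = s(s-1)(I + C).
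\end{equation}
Thus $g_{xy} = -1$ for tangent points, and $g_{xy} = s-1$ if $\mO_x = \mO_y$. The diagonal of $C$ is zero, and $C_{xy} = 0$ whenever $g_{xy} \in \{0,-1\}$. By Lemma \ref{twins},
\begin{equation}
\label{Ctwin}
Ce_x = e_{x'} \quad \mbox{if $x$ has a twin $x'$.}
\end{equation}
So $C$ extends the interchange of twins to the single points. It depends only on the ovoids.

\begin{lemma}
\label{ident}
We have
\begin{align}
A^2 &= kI - (t-s+2)A + s(s-1)J - sG, \label{A2}\\
AG &= -(s-1)^2G - 2s(s-1)J, \label{AG}\\
G &= \big((s-1)I - A\big)(I + C). \label{AC}
\end{align}
\end{lemma}

{\em Proof}.\quad
Fix $x,z \in \mP$, and put
\[
g = g_{xz}, \qquad i = \vert \mO_x \cap \mO_z \vert = s+1+sg, \qquad j = t+1-i = s(s-1-g).
\]
The number of affine points collinear with both $x$ and $z$ is $k$ if $x = z$, it is $s-2$ if $x \sim z$, and it is $j$ otherwise. This gives (\ref{A2}).

Let $y$ range over the $k$ affine points collinear with $x$, and put $n_y = \vert \mO_y \cap \mO_z \vert$. A point of $\mO_z \cap \mO_x$ is collinear with $s-1$ of these points, and a point of $\mO_z \setminus \mO_x$ with $t-s$ of them. So
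\[
\sum_y n_y = i(s-1) + j(t-s).
\]
Hence $\sum_y (n_y - s - 1) = -s(s-1)^2g - 2s^2(s-1)$, which is (\ref{AG}).

Next we count, for each ordered pair of distinct points $u,v \in \mO_z$, the points $y$ collinear with both. There is none if $u,v \in \mO_x$. There is exactly one if, say, $u \in \mO_x$ and $v \notin \mO_x$, namely the point of $xu$ collinear with $v$. If $u,v \notin \mO_x$, they are the $s+1$ centers of the triad $\{x,u,v\}$, less those in $\mO_x$. Each of the $j$ points of $\mO_x \setminus \mO_z$ is collinear with $s+1$ points of $\mO_z$, none of them in $\mO_x$, while a point of $\mO_x \cap \mO_z$ is collinear with none. Therefore
\[
\sum_y n_y(n_y - 1) = 2ij + (s+1)j(j-1) - s(s+1)j.
\]
The two sums combine to
\[
\sum_y (n_y-1)(n_y-s-1) = (s-1)j(s+1-i) = s^2(s-1)\big(g(g+1) - sg\big).
\]
By (\ref{defGC}), the left side is $s^3(s-1)$ times the $(x,z)$-entry of $A(I+C)$. The right side is $s^3(s-1)$ times the $(x,z)$-entry of $(s-1)(I+C) - G$. This is (\ref{AC}). \eop

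\begin{lemma}
\label{spec}
\begin{itemize}
\item[{\rm (i)}] If $f \perp \one$, then $\langle f,Af \rangle \leq (s-1)\Vert f \Vert^2$ and $\langle f,Gf \rangle \geq 0$.
\item[{\rm (ii)}] $AC = CA$, $C\one = \one$, and $\Vert Cf \Vert \leq \Vert f \Vert$ for all $f$.
\end{itemize}
\end{lemma}

{\em Proof}.\quad
Let $f \perp \one$ be an eigenvector of $A$ with eigenvalue $\lambda$. By (\ref{A2}), $Gf = \mu f$ with $s\mu = (s-1-\lambda)(\lambda+t+1)$. By (\ref{AG}), $(\lambda + (s-1)^2)\mu = 0$. So $(\lambda,\mu)$ is one of
\[
(s-1,\,0), \qquad (-t-1,\,0), \qquad \big(-(s-1)^2,\,2s(s-1)\big).
\]
This proves (i). Also, (\ref{A2}) gives $G\one = -2t(s-1)\one$. It follows that the matrices
\[
G_0 = G + \tfrac{2}{s+1}J \qquad \mbox{and} \qquad M = 2(s-1)I - 2A - G
\]
annihilate $\one$ and are positive semidefinite.

By (\ref{AC}), $AC$ is symmetric, so $AC = CA$. Multiplying (\ref{AC}) on the left by $\one^{\mathsf{T}}$ gives $C\one = \one$. Now $M_{xy} = g_{xy}$ if $x = y$ or $x \sim y$, and $M_{xy} = -g_{xy}$ otherwise. Hence $M \odot M = G \odot G$ and $G \odot M = 2(s-1)^2I + 2A - G \odot G$. With (\ref{defGC}) this yields
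\[
s(s-1)(I+C) = M \odot M + G, \qquad s(s-1)(I-C) = G_0 \odot M + \tfrac{s-1}{s+1}M.
\]
An entrywise product of positive semidefinite matrices is positive semidefinite. So the eigenvalues of $C$ on $\one^\perp$ lie in $[-1,1]$, and (ii) follows. \eop

\begin{corollary}
\label{gap}
There are no nonzero vectors $f_1,f_2$ with $\langle f_1,f_2 \rangle = \langle f_1,Af_2 \rangle = 0$ and $\langle f_i,Af_i \rangle > (s-1)\Vert f_i \Vert^2$ for $i = 1,2$. In particular, $\mA$ is connected.
\end{corollary}

{\em Proof}.\quad
Some nonzero combination of $f_1$ and $f_2$ would be orthogonal to $\one$, against Lemma \ref{spec}(i). For the second claim, take the characteristic vectors of two components. \eop

\subsection{Single points}

\begin{lemma}
\label{single}
\begin{itemize}
\item[{\rm (i)}] A point $x$ has a twin if and only if every subtended ovoid other than $\mO_x$ meets $\mO_x$ in $1$ or $s+1$ points.
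\item[{\rm (ii)}] The single points, if there are any, induce a connected subgraph of $(\mP,\sim)$.
\end{itemize}
\end{lemma}

{\em Proof}.\quad
(i) One direction is Lemma \ref{twins}. Conversely, under the stated condition $C_{xy} = 0$ unless $y$ is a twin of $x$. As $C\one = \one$, a twin exists.

(ii) Let $L$ be a line through a single point $y$, with base point $u$. Suppose that the other $s-1$ affine points of $L$ all have twins. By Lemma \ref{twins}, these twins lie on one line $L^* \neq L$ through $u$. The rosettes of $L$ and $L^*$ then share $s-1$ ovoids, and hence also the last one. So $y$ has a twin, a contradiction.

Therefore each single point is collinear with at least $t+1$ single points. Two components would now contradict Corollary \ref{gap}. \eop

\section{Two quadrangles with the same rosettes}
\label{compare}

Let $\mS_1$ and $\mS_2$ be GQs of order $(s,s^2)$ which contain $\mS'$ and subtend the same rosettes in it. They subtend the same ovoids, and by Lemma \ref{single}(i) they do so with the same multiplicities. We identify their sets of affine points with one set $\mP$, in any way which preserves the map $x \mapsto \mO_x$. Then $G$, $C$, and the notions of twin, single and tangent are the same for both. Unless stated otherwise, $\sim$ and $A$ refer to $\mS_1$.

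\subsection{The signs}

Call $x,y \in \mP$ {\em joined} if $\mO_x$ and $\mO_y$ are distinct ovoids of a common rosette. In either quadrangle, two single points are collinear precisely when they are joined. If $x$ has a twin, then $y$ is joined to $x$ precisely when it is tangent to $x$, and then in either quadrangle $y$ is collinear with exactly one of $x,x'$.

Define a symmetric matrix $\eps$ by $\eps_{xy} = -1$ if $x,y$ are collinear in exactly one of the two quadrangles, and $\eps_{xy} = 1$ otherwise. By the above,
\begin{equation}
\label{epsbasic}
\eps_{xx} = 1, \qquad \eps_{xy} = 1 \ \mbox{ if $x,y$ are single}, \qquad \eps_{x'y} = \eps_{xy} \ \mbox{ if $x$ has a twin.}
\end{equation}

\begin{lemma}
\label{triangle}
If $x,y,z$ are pairwise joined, then $\eps_{xy}\eps_{yz}\eps_{zx} = 1$.
\end{lemma}

{\em Proof}.\quad
This is clear if all three points are single, so assume that $x$ has a twin. Let $p_i$ be the number of pairs in $\{x,y,z\}$ which are collinear in $\mS_i$. We must show that $p_1 \equiv p_2 \pmod 2$.

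Replacing a point by its twin does not change the parity of $p_i$. For given $i$, such replacements make first $y,z$ and then $x,y$ collinear in $\mS_i$. Now $p_i = 3$ if the lines $xy$ and $yz$ coincide, and $p_i = 2$ otherwise. The lines coincide if and only if $\mO_x \cap \mO_y = \mO_y \cap \mO_z$, and this condition does not depend on $i$. \eop \\

For a point $x$ with a twin, put
\[
U^{\pm}(x) = \{ y \in \mP \ \vert\ y \mbox{ is single and tangent to $x$, and } \eps_{xy} = \pm 1 \}.
\]
These sets are the same for $x$ and $x'$.

\begin{lemma}
\label{split}
If $y \in U^+(x)$ and $z \in U^-(x)$, then $g_{yz} = 0$.
\end{lemma}

{\em Proof}.\quad
Write $U^\pm = U^\pm(x)$. For $y$ tangent to $x$, let $u_y$ be the common point of $\mO_x$ and $\mO_y$. We first note:
\begin{equation}
\label{apart}
\mbox{if $y \in U^+$ and $z \in U^-$, then $y \not\sim z$ and $u_y \neq u_z$.}
\end{equation}
The first claim follows from Lemma \ref{triangle} and (\ref{epsbasic}). If $u_y = u_z = u$, then in each quadrangle one of $y,z$ lies on $xu$ and the other on $x'u$. This gives $\eps_{xy} = \eps_{xz}$, which is false.

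We claim that for all $y \in U^+$ and $z \in U^-$,
\begin{equation}
\label{key}
\sum_{w \in U^+,\ w \sim y} \vert g_{wz} \vert \ \geq\ s\vert g_{yz} \vert.
\end{equation}
Only collinearity of single points occurs here, so we may work in either quadrangle. As $\eps_{xy} \neq \eps_{xz}$, in one of them $y$ and $z$ are collinear with the same point of $\{x,x'\}$, say $x$. We work in that one. Put $B = \{y,x'\}^\perp \setminus \{u_y\}$. It consists of $t$ affine points, all tangent to $x$.

Let $i = \vert \mO_y \cap \mO_z \vert$. We count the collinear pairs in $B \times \mO_z$, noting that $u_z \notin \mO_y$ and $u_y \notin \mO_z$. The point $u_z$ is collinear with exactly one point $w_0$ of $B$, the point of $x'u_z$ collinear with $y$. Each $v \in \mO_y \cap \mO_z$ is collinear with exactly one point of $B$, the point of $yv$ collinear with $x'$. Each of the other $t-i$ points $v \in \mO_z$ forms a triad with $y$ and $x'$. Its $s+1$ centers lie in $B \cup \{u_y\}$, and $u_y$ is a center for exactly $s+1$ of these points $v$. So
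\[
\sum_{w \in B} \vert \mO_w \cap \mO_z \vert = 1 + i + (s+1)(t-i) - (s+1),
\]
that is,
\begin{equation}
\label{sumB}
\sum_{w \in B} g_{wz} = -i-1 = -sg_{yz} - (s+2).
\end{equation}

If $w \in B$ has a twin, then $g_{wz} = -1$ if $z \sim w$ or $z \sim w'$, and $g_{wz} = 0$ otherwise. The two possibilities exclude each other, and we count them separately.

The points of $B$ collinear with $z$ are the $s+1$ centers of the triad $\{y,z,x'\}$. By (\ref{apart}), none of them belongs to $U^+ \cup U^-$, so they all have twins.

Suppose that $w \in B$ has a twin with $z \sim w'$. As $w' \sim x$, the point $w'$ lies on the line $xz$. Hence $u_z \in \mO_w$, and $w = w_0$. Conversely, $w_0$ is collinear with $y$ and has $u_{w_0} = u_z$, so by (\ref{apart}) it is not single. Its twin is collinear with $x$ and $u_z$, so it lies on $xz$ and is collinear with $z$.

Thus the points with twins contribute $-(s+2)$ to (\ref{sumB}), and the single points of $B$ contribute $-sg_{yz}$. The latter are collinear with $y$, so they lie in $U^+$. This proves (\ref{key}). The same argument applies with $U^+$ and $U^-$ interchanged.

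Now assume that $g_{yz} \neq 0$ for some $y \in U^+$ and $z \in U^-$. Define $f_1(w) = \vert g_{wz} \vert$ on $U^+$ and $f_2(w) = \vert g_{wy} \vert$ on $U^-$, both being zero elsewhere. These vectors are nonzero, and (\ref{key}) gives $\langle f_i,Af_i \rangle \geq s\Vert f_i \Vert^2$. Their supports are disjoint, and by (\ref{apart}) no edge runs between them. This contradicts Corollary \ref{gap}. \eop

\begin{corollary}
\label{local}
If $x,y,z \in \mP$ and $y \sim x \sim z$, then $\eps_{xy}\eps_{xz}g_{yz} = \eps_{yz}g_{yz}$.
\end{corollary}

{\em Proof}.\quad
We may assume that $y \neq z$ and $g_{yz} \neq 0$. The points $y,z$ are not twins of each other, since $x$ is affine. If one of them has a twin, they are therefore joined, and Lemma \ref{triangle} applies. If both are single, use (\ref{epsbasic}) when $x$ is single, and Lemma \ref{split} when it is not. \eop

\subsection{The signed adjacency matrix}

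Put $T = \eps \odot A$.

\begin{lemma}
\label{commute}
We have $TC = \eps \odot (AC)$. In particular, $TC = CT$.
\end{lemma}

{\em Proof}.\quad
We compare the $(x,z)$-entries. If $z$ has a twin, both equal $\eps_{xz}A_{xz'}$ by (\ref{Ctwin}) and (\ref{epsbasic}). So let $z$ be single. Then $C_{yz} \neq 0$ only for single points $y$. If $x$ is single too, all signs involved are $1$, and we are done.

Suppose that $x$ has a twin. Let $p_\pm$ and $p'_\pm$ be the characteristic vectors of the sets of points of $U^\pm(x)$ collinear with $x$ and with $x'$, respectively. We have $CAe_x = ACe_x = Ae_{x'}$, and likewise with $x$ and $x'$ interchanged. Restricting to the single points gives
\[
C(p_+ + p_-) = p'_+ + p'_-, \qquad C(p'_+ + p'_-) = p_+ + p_-.
\]
By Lemma \ref{split}, $C$ vanishes on $U^+(x) \times U^-(x)$. So on $U^+(x)$, the vector $Cp_+$ agrees with $p'_+$, and $Cp'_+$ agrees with $p_+$. By Lemma \ref{spec}(ii),
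\[
\Vert p_+ \Vert \geq \Vert Cp_+ \Vert \geq \Vert p'_+ \Vert \geq \Vert Cp'_+ \Vert \geq \Vert p_+ \Vert.
\]
Equality holds throughout. Hence $Cp_+ = p'_+$, and then also $Cp_- = p'_-$. Therefore
\[
(TC)_{xz} = (Cp_+ - Cp_-)(z) = \eps_{xz}A_{x'z} = \eps_{xz}(CA)_{xz} = \eps_{xz}(AC)_{xz}.
\]
Finally, $\eps \odot (AC)$ is symmetric, so $TC = CT$. \eop \\

Thus $T$ leaves the space $W = \ker(C - I)$ invariant. The next lemma is the localization step.

\begin{lemma}
\label{garland}
Every eigenvalue $\lambda$ of $T$ on $W$ satisfies $\lambda \leq k/(s+1)$ or $\lambda \geq k$.
\end{lemma}

{\em Proof}.\quad
Fix $x \in \mP$. By (\ref{AG}), the principal submatrix of $G$ on the $k$ neighbors of $x$ has all row sums equal to $1-t$. By Lemma \ref{spec}(i), it is positive semidefinite on the vectors with sum zero. So every real function $h$ on these neighbors satisfies
\[
\sum_{y,z} g_{yz}h(y)h(z) + \frac{t-1}{k}\Big( \sum_y h(y) \Big)^2 \geq 0.
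\]
Given a vector $f$, apply this to $h(y) = \eps_{xy}f(y)$ and sum over $x$. By Corollary \ref{local} we obtain
\begin{equation}
\label{summed}
\big\langle f, (\eps \odot G \odot A^2)f \big\rangle + \frac{t-1}{k}\Vert Tf \Vert^2 \geq 0.
\end{equation}
From (\ref{A2}), (\ref{defGC}) and (\ref{AC}), in this order,
\begin{align*}
G \odot A^2 &= k(s-1)I + (t-s+2)A + s(s-1)G - s\,G \odot G \\
&= k(s-1)I + (t-s+2)A + t\big(G - (s-1)(I+C)\big) \\
&= k(s-1)I - (s-2)A - tAC.
\end{align*}
By Lemma \ref{commute}, $\eps \odot G \odot A^2 = k(s-1)I - (s-2)T - tTC$. For an eigenvector $f \in W$, inequality (\ref{summed}) now reads
\[
0 \leq k(s-1) - (t+s-2)\lambda + \frac{t-1}{k}\lambda^2 = \frac{t-1}{k}\,(\lambda - k)\Big(\lambda - \frac{k}{s+1}\Big).
\]
The lemma follows. \eop

\begin{theorem}
\label{rigid}
There is an isomorphism $\mS_1 \to \mS_2$ which fixes $\mS'$ pointwise.
\end{theorem}

{\em Proof}.\quad
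If all points are single, the two collinearity relations agree and we are done. Otherwise let $x,x'$ be twins. Then $e_x + e_{x'} \in W$, so $p = T(e_x + e_{x'}) \in W$. The support of $p$ is the set $N$ of points tangent to $x$, and $p(y) = \eps_{xy}$ on $N$.

A point $y \in N$, say with $y \sim x$, has $s-2$ affine neighbors in common with $x$ and $t$ in common with $x'$. So it has $t+s-2$ neighbors in $N$. By Lemma \ref{triangle}, $p(y)\eps_{yz}p(z) = 1$ for collinear $y,z \in N$. Hence
\[
\frac{\langle p,Tp \rangle}{\Vert p \Vert^2} = t+s-2 = (s-1)(s+2) > \frac{(s-1)(s^2+1)}{s+1} = \frac{k}{s+1}.
\]
By Lemma \ref{garland}, $T$ has an eigenvector $f \in W$ with eigenvalue at least $k$.

Each row of $T$ has exactly $k$ nonzero entries, all $\pm 1$. So if $\vert f(y) \vert$ is maximal, then $f(z) = \eps_{yz}f(y)$ for all affine $z \sim y$. As $\mA$ is connected, we may scale $f$ so that it takes the values $\pm 1$, and
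\[
\eps_{yz} = f(y)f(z) \quad \mbox{whenever } y \sim z.
\]
By Lemma \ref{single}(ii) and (\ref{epsbasic}), $f$ is constant on the single points, and we may assume that it is $1$ there. Since $Cf = f$, it takes equal values on twins.

Define a permutation $\psi$ of $\mP$ by $\psi(y) = y$ if $f(y) = 1$, and $\psi(y) = y'$ if $f(y) = -1$. Let $y \sim z$ in $\mS_1$. These points are collinear in $\mS_2$ if and only if $f(y) = f(z)$. Replacing one point of a tangent pair by its twin switches between collinear and noncollinear. So $\psi(y)$ and $\psi(z)$ are collinear in $\mS_2$ in all cases.

Both graphs on $\mP$ are $k$-regular, so $\psi$ is an isomorphism between them. It preserves subtended ovoids. Together with the identity on $\mS'$, it is therefore an isomorphism of the collinearity graphs of $\mS_1$ and $\mS_2$, and hence of the quadrangles. \eop

\section{Decomposition laws for quadrangles of order $(s,s^2)$}
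\label{laws}

\subsection{Recovering the subquadrangle}

When $\pi$ is a cover, the next lemma is essentially \cite[Theorem 3.3]{Brown} and \cite[Remark 4.7]{part1}. We need it in general.

\begin{lemma}
\label{bar}
In the setting of Theorem \ref{main}, every isomorphism $\alpha: \mE_1 \to \mE_2$ is induced by a unique isomorphism $\overline{\alpha}: \mS_1' \to \mS_2'$.
\end{lemma}

{\em Proof}.\quad
We show how to read off $\mS'$ from $\mE$. Call two rosettes {\em linked} if some rosette shares an ovoid with each of them.

Rosettes $R_L$ and $R_K$ with different base points are linked. Indeed, $L$ has an affine point not collinear with the base point of $K$, and this point is on $K$ or is collinear with an affine point of $K$.

Now consider the $s(s-1)$ affine lines through a point $u$ of $\mS'$. By Lemma \ref{twins}, the twins of the points of one such line all lie on one other such line. So these lines fall into classes of size $1$ or $2$, and lines of different classes have disjoint rosettes. These rosettes are not linked either. For a linking rosette would contain two ovoids through $u$, so it would have base point $u$, and its line would belong to both classes.

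If $s \geq 3$, there are at least three classes. If $s = 2$, two lines of one class have the same rosette, as one ovoid and the base point determine the other ovoid. In both cases, two distinct rosettes have the same base point if and only if they are not linked, or some third rosette is linked to neither.

So $\alpha$ induces a bijection $\overline{\alpha}$ between the point sets of $\mS_1'$ and $\mS_2'$. A point $u$ belongs to a subtended ovoid $\mO$ if and only if $\mO$ is in a rosette with base point $u$. Hence $\alpha(\mO) = \overline{\alpha}(\mO)$. Distinct points $u,v$ of $\mS'$ are noncollinear if and only if they lie in a common subtended ovoid, because for noncollinear $u,v$ the set $\{u,v\}^\perp$ has $t-s$ affine points. So $\overline{\alpha}$ is an isomorphism. It is unique, as it is determined by the base points. \eop \\

{\em Proof of Theorem \ref{main}}.\quad
Identify $\mS_1'$ with $\mS_2'$ through $\overline{\alpha}$. The two quadrangles then subtend the same rosettes, and Theorem \ref{rigid} gives an isomorphism which induces $\alpha$.

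Two such isomorphisms differ by an automorphism $\beta$ of $\mS_1$ which fixes $\mS_1'$ pointwise. It sends each affine point to itself or to its twin. If $\beta$ fixes an affine point $x$, it fixes all affine neighbors of $x$, since $x$ is not collinear with both of two twins. By connectedness $\beta$ is then trivial. So $\beta \neq 1$ is only possible if all affine points have twins and $\beta(x) = x'$ for all $x$. In that case this map is an automorphism, by Lemma \ref{twins}. \eop \\

{\em Proof of Corollary \ref{ovoids}}.\quad
There are $t(t-1)/2$ ovoids subtended in $\mS_1$. Each is subtended by at most two of the $t(t-1)$ affine points of $\mS_2$, and hence by exactly two. By Lemma \ref{twins}, in both quadrangles the rosette with base point $u$ through $\mO$ consists of $\mO$ and the subtended ovoids which meet $\mO$ in $u$ only. So Theorem \ref{rigid} applies. \eop

\subsection{Higher decomposition}

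\mbox{}

{\em Proof of Corollary \ref{HD}}.\quad
Let $\gamma: \mA \to \mE$ be a cover. The lower decomposition theorem of \cite{part1} states that $\gamma = \alpha \circ \pi$ for an automorphism $\alpha$ of $\mE$. We include the short argument for the present case.

Since $\mE$ is connected, $\gamma$ is onto, so each subtended ovoid is in exactly $t+1$ rosettes. If a point $x$ with a twin were collinear with a single point, on a line $xu$ with $u \in \mO_x$, then $R_{xu} \neq R_{x'u}$, and $\mO_x$ would be in more than $t+1$ rosettes. So either all affine points are single, or all have twins. In both cases two ovoids are in at most one rosette.

Hence distinct points $x,y$ with $\gamma(x) = \gamma(y)$ are not collinear and have no common affine neighbor, which means that $\mO_x = \mO_y$. So each point fiber of $\gamma$ is contained in a fiber of $\pi$. The two maps have equally many point fibers, so these coincide. Thus $\gamma = \alpha \circ \pi$ for a permutation $\alpha$ of the ovoids. It maps rosettes to rosettes, so it is an automorphism of $\mE$.

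By Theorem \ref{main}, $\alpha \circ \pi = \pi \circ \widetilde{\alpha}$ for an automorphism $\widetilde{\alpha}$ of $\mS$. If $\gamma$ is a $2$-cover, all points have twins, and there are exactly two choices for $\widetilde{\alpha}$. \eop

\begin{remark}
{\rm As the proof shows, no cover $\mA \to \mE$ exists if single points and twins both occur. Theorem \ref{main} applies to that situation as well.}
\end{remark}

\section{Twisted quadrangles}
\label{twist}

\subsection{Twisting a $2$-cover}

The construction of this subsection follows an idea of Brown \cite{Brown2}; see also \cite[\S 9]{part1}. We check that it does not need finiteness.

Let $\mS$ be any thick GQ with a subquadrangle $\mS'$ which is a geometrical hyperplane. Suppose that each affine point $x$ has exactly one twin $x'$, and that the interchange of twins, together with the identity on $\mS'$, is an automorphism. Write $L'$ for the image of an affine line $L$. Then $\pi$ is a $2$-cover, and the flags of $\mE$ correspond to the pairs $(\mO,u)$ with $u \in \mO$.

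Let $c$ be a function from these flags to $\F_2$. The {\em weight} of a path in the incidence graph of $\mE$ is the sum of $c$ over its flags. Define $\mS^c$ to have the same points and lines as $\mS$, with incidence changed as follows. Whenever an affine point $x$ lies on a line $L$ with base point $u$, and $c(\mO_x,u) = 1$, replace the flags $(x,L)$ and $(x',L')$ by $(x,L')$ and $(x',L)$.

The map $\pi$ is also a $2$-cover from the affine part $\mA^c$ of $\mS^c$ to $\mE$. Lift a path of $\mE$ to $\mA$ and to $\mA^c$, from the same starting point. The two lifts end in the same element if and only if the path has weight $0$.

\begin{lemma}
\label{twistlemma}
If every triangle of $\mE$ has weight $0$, then $\mS^c$ is a thick GQ. It has $\mS'$ as a geometrical hyperplane, and it subtends the same ovoids and rosettes as $\mS$.
\end{lemma}

{\em Proof}.\quad
Each affine point remains collinear with the same points of $\mS'$, and each affine line keeps its base point and its rosette. It follows that two points are on at most one line, that $\mS^c$ is thick, and that the quadrangle axiom holds for a point and a line of which at least one belongs to $\mS'$.

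Let $x$ and $L$ be affine and not incident in $\mS^c$, and let $u$ be the base point of $L$. Suppose that $u \in \mO_x$. If $x$ were collinear with an affine point $y$ of $L$, the line $xy$ would have base point $u$ and so would equal $L$. Hence $u$ is the only point of $L$ collinear with $x$.

Suppose that $u \notin \mO_x$. In $\mS$, each of $x,x'$ is collinear with exactly one point of $L$. These points are affine, and they are distinct because $\{x,x'\}^\perp = \mO_x$. So there are exactly two paths of length $3$ from $\mO_x$ to $R_L$ in $\mE$. Of their lifts to $\mA$ from $x$, one ends in $L$ and one in $L'$. Together the two paths form a triangle, so they have the same weight. Hence exactly one of their lifts to $\mA^c$ ends in $L$. \eop

\subsection{The orthogonal quadrangle}

Let $F = F_0(a,b_1,b_2,d)$ be as in Theorem \ref{counter}, with $a,b_1,b_2,d$ indeterminates. Give $F^2$ the symplectic form $\det(v,w)$, and let $(V,\omega)$ be the orthogonal sum of two copies of $F^2$. For $\lambda \in F$ and a $2 \times 2$ matrix $m$ with adjugate $m^*$, put
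\[
\xi(\lambda,m) = \begin{pmatrix} \lambda I_2 & m^* \\ m & -\lambda I_2 \end{pmatrix}, \qquad q\big(\xi(\lambda,m)\big) = \lambda^2 + \det m.
\]
These operators on $V$ form a $5$-dimensional quadratic space $(\mV,q)$. Let $(\cdot,\cdot)$ be the symmetric bilinear form with $(\xi,\xi) = q(\xi)$. Each $\xi \in \mV$ is self-adjoint for $\omega$, and $\xi^2 = q(\xi)I_4$. Consequently, orthogonal elements of $\mV$ anticommute, and
\[
\omega(\xi v,\xi w) = q(\xi)\,\omega(v,w).
\]
If $\xi \neq 0$ and $q(\xi) = 0$, then $\omega(\xi v,w)$ is a nonzero alternating form and $\xi^2 = 0$, so $\xi$ has rank $2$. Thus $\ker \xi = \mathrm{im}\,\xi$ is a Lagrangian subspace of $V$. For the point $u$ of $\mQ(4,F)$ spanned by $\xi$, we denote it by $\Lambda_u$.

Let $\mS$ be the quadric $q(\xi) = dz^2$ in the projective space of $\mV \oplus F$. As $d$ is not a square, it has Witt index $2$, so it is a thick GQ. Let $\mS' = \mQ(4,F)$ be its section by $z = 0$.

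The affine points are the $\xi \in \mV$ with $q(\xi) = d$. Two of them, $\xi \neq \eta$, are collinear if and only if $(\xi,\eta) = d$, that is, $q(\xi - \eta) = 0$. The base point of their line is then spanned by $\xi - \eta$. The ovoid $\mO_\xi$ is the section of $\mS'$ by $\xi^\perp$, and it spans $\xi^\perp$. So the only twin of $\xi$ is $-\xi$, and the previous subsection applies.

\subsection{The Maslov index}

Let $W(F)$ be the Witt ring of $F$. Since $-1$ is a square, it is a vector space over $\F_2$. For Lagrangians $\Lambda_1,\Lambda_2,\Lambda_3$ of a symplectic space, Kashiwara's {\em Maslov index} $\tau(\Lambda_1,\Lambda_2,\Lambda_3) \in W(F)$ is the class of the nondegenerate part of the quadratic form
\[
\omega(v_1,v_2) + \omega(v_2,v_3) + \omega(v_3,v_1) \quad \mbox{on } \Lambda_1 \oplus \Lambda_2 \oplus \Lambda_3.
\]
It is the usual source of the metaplectic cover of the symplectic group \cite{LV}. Over any field of characteristic not $2$, it changes sign under transposition of two arguments, and it satisfies
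\[
\tau(\Lambda_1,\Lambda_2,\Lambda_3) - \tau(\Lambda_1,\Lambda_2,\Lambda_4) + \tau(\Lambda_1,\Lambda_3,\Lambda_4) - \tau(\Lambda_2,\Lambda_3,\Lambda_4) = 0;
\]
see \cite[\S 1.1 and \S 7]{Thomas}. For our $F$ the signs are irrelevant. By its definition, $\tau$ is additive for orthogonal sums, and a similitude with multiplier $\mu$ multiplies it by $\langle \mu \rangle$.

For points $u,v,w$ of $\mS'$, put
\[
\Theta(u,v,w) = \langle 1,d \rangle\,\tau(\Lambda_u,\Lambda_v,\Lambda_w).
\]
This function is symmetric and satisfies the same four-term identity.

\begin{lemma}
\label{vanish}
We have $\Theta(u,v,w) = 0$ if $u,v,w$ lie in one subtended ovoid, and also if they are the base points of the sides of a triangle of $\mE$.
\end{lemma}

{\em Proof}.\quad
It suffices to find a similitude with multiplier in $dF^{\times 2}$ which stabilizes $\Lambda_u$, $\Lambda_v$ and $\Lambda_w$. For then $\langle d \rangle\tau = \tau$, and $\Theta = 2\tau = 0$.

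If $u,v,w \in \mO_\xi$, then $\xi$ anticommutes with the operators spanning these points. So it stabilizes their kernels, and it has multiplier $d$.

A triangle of $\mE$ does not lift to a triangle of $\mS$. So its vertices are subtended by points $\xi_1,\xi_2,\xi_3$ with $\xi_1 \sim \xi_2 \sim \xi_3 \sim -\xi_1$. Their Gram matrix is
\[
d\begin{pmatrix} 1 & 1 & -1 \\ 1 & 1 & 1 \\ -1 & 1 & 1 \end{pmatrix},
\]
with determinant $-4d^3 \in dF^{\times 2}$. Let $\eta_1,\eta_2,\eta_3$ be an orthogonal basis of their span. The product $\eta_1\eta_2\eta_3$ is a similitude with multiplier $q(\eta_1)q(\eta_2)q(\eta_3) \in dF^{\times 2}$. It commutes with each $\eta_i$. Hence it commutes with $\xi_1 - \xi_2$, $\xi_2 - \xi_3$ and $\xi_3 + \xi_1$, which span the three base points. \eop \\

For $r \in F$, let $\ell_r$ be the subspace of $F^2$ spanned by the column vector $(1,r)$, and let $\ell_\infty$ be spanned by $(0,1)$. Let $o$ be the point of $\mS'$ spanned by $\xi(0,m)$, where $m$ has kernel and image $\ell_\infty$. Then $\Lambda_o = \ell_\infty \oplus \ell_\infty$.

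Choose a point $u_\mO$ in each subtended ovoid $\mO$. For an $\F_2$-linear map $\chi: W(F) \to \F_2$, define
\[
c(\mO,u) = \chi\big(\Theta(o,u_\mO,u)\big).
\]
For $u,v \in \mO$, the four-term identity and Lemma \ref{vanish} give $c(\mO,u) + c(\mO,v) = \chi(\Theta(o,u,v))$. So a closed path of $\mE$, whose successive rosettes have base points $u_1,\ldots,u_n$, has weight
\begin{equation}
\label{weight}
\chi\Big( \sum_{i=1}^n \Theta(o,u_i,u_{i+1}) \Big), \qquad u_{n+1} = u_1.
\end{equation}
For a triangle this is $\chi(\Theta(u_1,u_2,u_3)) = 0$. By Lemma \ref{twistlemma}, $\mS^c$ is a GQ which satisfies part (i) of Theorem \ref{counter}, whatever the choice of $\chi$.

\subsection{An automorphism which does not lift}

Put $\delta = \mathrm{diag}(1,d)$. For $m \in \mathbf{SL}_2(F)$, let $x(m)$ be the affine point $\xi(0,\delta m)$. Write $[r;\rho]$ for a point $u$ of $\mS'$ with $\Lambda_u = \ell_r \oplus \delta\ell_\rho$.

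Suppose that distinct $m,m' \in \mathbf{SL}_2(F)$ agree on $\ell_r$, and that $m\ell_r = \ell_\rho$. Then $x(m) \sim x(m')$ in $\mS$. The kernel of $x(m) - x(m')$ contains $\ell_r \oplus 0$ and is stable under $x(m)$, so the base point is $[r;\rho]$.

For $r \neq r'$, the form which defines $\tau(\ell_\infty,\ell_r,\ell_{r'})$ is $X_1(X_3 - X_2) + (r'-r)X_2X_3$, with Witt class $\langle r - r' \rangle$. Also $\delta$ has multiplier $d$ and fixes $\ell_\infty$, and $\langle d \rangle\langle 1,d \rangle = \langle 1,d \rangle$. Therefore
\begin{equation}
\label{edge}
\Theta\big(o,[r;\rho],[r';\rho']\big) = \langle 1,d \rangle\langle r - r',\,\rho - \rho' \rangle \qquad (r \neq r',\ \rho \neq \rho').
\end{equation}

{\em Proof of Theorem \ref{counter}}.\quad
Let $h = \mathrm{diag}(a,a^{-1})$. For $r \in \{1,b_1,b_2\}$, let $m_r$ be the matrix which fixes $(1,r)$ and sends $(1,-ar)$ to $(a,-r)$. It has determinant $1$. It agrees with $I_2$ on $\ell_r$ and with $h$ on $\ell_{-ar}$, and it differs from both. So for $b \in \{b_1,b_2\}$ we have a closed path
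\[
x(I_2) \sim x(m_1) \sim x(h) \sim x(m_b) \sim x(I_2)
\]
in $\mA$. Let $Q_b$ be its image in $\mE$. The base points are
\[
[1;1], \qquad [-a;-1/a], \qquad [-ab;-b/a], \qquad [b;b].
\]
By (\ref{edge}), the four terms of the sum in (\ref{weight}) are $\langle 1,d \rangle$ times
\begin{gather*}
\langle 1+a,\ (1+a)/a \rangle, \qquad \langle a(b-1),\ (b-1)/a \rangle, \\
\langle b(1+a),\ b(1+a)/a \rangle, \qquad \langle b-1,\ b-1 \rangle.
\end{gather*}
The second and fourth vanish in $W(F)$. So $Q_b$ has weight $\chi(\varphi_b)$, where
\[
\varphi_b = \langle 1+a \rangle\langle 1,a \rangle\langle 1,b \rangle\langle 1,d \rangle.
\]

The class $\varphi_{b_1} + \varphi_{b_2}$ is represented by a scalar multiple of $\langle 1,a \rangle\langle b_1,b_2 \rangle\langle 1,d \rangle$. The eight coefficients of this diagonal form are monomials which are pairwise distinct modulo squares. When it is evaluated at polynomials, the nonzero terms have distinct leading monomials. So the form is anisotropic, and $\varphi_{b_1} + \varphi_{b_2} \neq 0$.

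Choose $\chi$ with $\chi(\varphi_{b_1} + \varphi_{b_2}) = 1$. Both paths $Q_{b_1}$ and $Q_{b_2}$ have closed lifts in $\mA$, and their weights differ. So exactly one of them has closed lifts in $\mA^c$.

The automorphism of $F$ which interchanges $b_1$ and $b_2$, and fixes $F_0$, $a$ and $d$, acts on $\mS$ and stabilizes $\mS'$. It induces an automorphism $\alpha$ of $\mE$ which interchanges $Q_{b_1}$ and $Q_{b_2}$. Then $\gamma = \alpha \circ \pi$ is a $2$-cover $\mA^c \to \mE$. If $\gamma = \pi \circ \widetilde{\alpha}$ for an automorphism $\widetilde{\alpha}$ of $\mA^c$, then $\widetilde{\alpha}$ would map a closed lift of one of the two paths to a closed lift of the other. This is impossible, so $\mS^c$ also satisfies part (ii). \eop

\begin{remark}
{\rm No isomorphism $\mS \to \mS^c$ fixes $\mS'$ pointwise, since different paths of $\mE$ have closed lifts in the two quadrangles. So Theorem \ref{rigid} and Corollary \ref{ovoids} also fail for infinite quadrangles. With $F_0 = \F_5$, the examples are countable.}
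\end{remark}

\end{document}
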